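\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\isom}{Isom}

\title[Action rigidity for simple surface amalgams]{An elementary proof of
action rigidity\\ for simple surface amalgams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stark and Woodhouse showed that two fundamental groups of simple surface
amalgams have a common model geometry exactly when they are commensurable,
and that in this case both have finite index in a single group. We give a
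short proof of their theorem from textbook facts about hyperbolic spaces.
The main step is an index computation, which shows that a common model
geometry forces the Euler characteristics of the surfaces to be
proportional.
\end{abstract}

\maketitle

\section{Introduction}

Two groups have a \emph{common model geometry} if there is one proper
geodesic metric space that carries a proper, cocompact, isometric action of
each. Such groups are quasi-isometric. The converse fails already for
virtually free groups, by work of Mosher--Sageev--Whyte~\cite{MSW}.
Stark--Woodhouse~\cite{SW} showed that it also fails for one-ended
torsion-free hyperbolic groups, using the following family.

Fix $k\geq 3$. Let $\Sigma_1,\dots,\Sigma_k$ be compact connected orientable
surfaces, each with negative Euler characteristic and a single boundary
circle. Gluing these $k$ circles together by homeomorphisms produces a
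\emph{simple surface amalgam} $Y$. We write $\cC_k$ for the class of groups
$G=\pi_1(Y)$ that arise, and we use primes for the data belonging to a second
group $G'\in\cC_k$. The purpose of this paper is to give a simpler proof of
the main theorem of \cite{SW}, which is the equivalence of the first three
conditions below.

\begin{thm}\label{thm:main}
For $G,G'\in\cC_k$, these conditions are equivalent.
\begin{enumerate}
\item $G$ and $G'$ have a common model geometry.
\item $G$ and $G'$ are abstractly commensurable; that is, they have
isomorphic subgroups of finite index.
\item $G$ and $G'$ both embed with finite index in some group
$\mathfrak{G}$.
\item After reordering the surfaces, the vectors
$(\chi(\Sigma_1),\dots,\chi(\Sigma_k))$ and
$(\chi(\Sigma'_1),\dots,\chi(\Sigma'_k))$ are proportional.
\end{enumerate}
\end{thm}

Malone \cite[Theorem 4.14]{Malone} proved that $\cC_k$ lies in one
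quasi-isometry class. The theorem therefore provides infinitely many
quasi-isometric groups, no two of which have a common model geometry.

The equivalence of (2) and (4) is due to Stark~\cite{Stark} for $k=4$; see
also Crisp--Paoluzzi~\cite{CP} and Dani--Stark--Thomas~\cite{DST}. The
implication from (1) to (2) is called \emph{action rigidity}. The later work
closest to this paper is that of Margolis--Shepherd--Stark--Woodhouse
\cite[Section 6]{MSSW}. By an argument that also compares indices of
subgroups, they show that $G\in\cC_k$ has only trivial lattice embeddings
precisely when the numbers $\chi(\Sigma_i)$ are pairwise distinct. This gives
action rigidity for those groups. The proof below needs no such restriction
and no theory of locally compact groups.

\subsection{Method of Proof}

In \cite{SW}, a common model geometry $X$ is improved in stages. The theorem
of \cite{MSW} on quasi-actions replaces weak convex hulls in $X$ by trees.
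These are assembled into two square complexes, whose universal covers are
identified by an induction. The group $\mathfrak G$ is then obtained as a
group of color-preserving automorphisms. The commensurability classification
is quoted for the implication from (2) to (3).

We build no new model geometry, and pass straight from (1) to (4). Let $p$ be
a lift of the gluing circle. The $k$ lifted surfaces that meet along $p$
determine $k$ ordered subsets of $\p X$. Let $A$ be the group of isometries
of $X$ that fix the ends of $p$ and preserve each of these sets. The $k$
actions of $A$ \emph{all have the same kernel} $N$, namely the set of
elliptic elements of $A$. The stabilizers of $p$ in $G$ and $G'$ have finite
indices $m$ and $m'$ in $A/N$. Since each surface has only one boundary
circle, the orbit-stabilizer theorem then shows that $\pi_1(\Sigma_i)$ and
$\pi_1(\Sigma_i')$ lie in a common group, with finite indices in the ratio
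$m:m'$. Hence $\chi(\Sigma_i)/\chi(\Sigma_i')=m/m'$ for every $i$.

This argument occupies Section~\ref{sec:index} and replaces Sections 3 and 4
of \cite{SW}. We keep one idea from there: an elliptic isometry cannot move
points monotonically, and for this reason corresponding surface groups have
finite index in a common group \cite[Section 3.3]{SW}. Here the idea is
applied in $\p X$ rather than in an auxiliary tree.

The other sections contain short proofs of known facts, so that neither JSJ
theory nor the commensurability classification has to be quoted.
Section~\ref{sec:prelim} recovers the lifted surfaces from the boundary,
Section~\ref{sec:comm} shows that (2) implies (4), and
Section~\ref{sec:main} shows that (4) implies (3).

\subsection{Generalizations}

Our standing assumptions on the surfaces are those of \cite[Section 2.2]{SW}.
Orientability is used only to construct $\mathfrak G$, and
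Remark~\ref{rem:nonor} shows that the theorem holds without it.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic spaces and group actions}

A subscript on a group denotes a stabilizer. A finitely generated free group
$F$ has Euler characteristic $\chi(F)=1-\operatorname{rank}F$, and
$\chi(K)=[F:K]\,\chi(F)$ if $K\leq F$ has finite index. We use three standard
facts about hyperbolic spaces; see \cite[Chapters I.8 and III.H]{BH} and
\cite[Chapters 5, 7 and 8]{GH}.

\begin{enumerate}
\item[(H1)] If a hyperbolic group $G$ acts properly and cocompactly by
isometries on a proper geodesic space $X$, then $X$ is hyperbolic. Each orbit
map is a quasi-isometry and induces a $G$-equivariant homeomorphism
$\p G\to\p X$ of visual boundaries.
\item[(H2)] In a proper geodesic hyperbolic space, any two boundary points
are joined by a geodesic line. For each quasi-geodesic line there is a
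constant $R$ such that its $R$-neighborhood contains every geodesic line with
the same endpoints.
\item[(H3)] An isometry $h$ of such a space that fixes three boundary points
is \emph{elliptic}, meaning that $\langle h\rangle$ has bounded orbits.
\end{enumerate}

\subsection{Walls and chambers}

Let $G=\pi_1(Y)\in\cC_k$. Give each $\Sigma_i$ a hyperbolic metric with
geodesic boundary of length one, and glue by isometries. The universal cover
$\tY$ is then $\operatorname{CAT}(-1)$ \cite[Chapter II.11]{BH}. So $G$ is
torsion-free and hyperbolic, and $\p G=\p\tY$.

\begin{defn}
A \emph{wall} is a component of the preimage in $\tY$ of the gluing circle. A
\emph{chamber} is a component of the preimage of one of the surfaces
$\Sigma_i$. We write $\p p=\{p^-,p^+\}$ for the endpoints of a wall $p$, and
$E_v\subset\p G$ for the set of endpoints of all walls in a chamber $v$.
\end{defn}

A chamber is a convex copy of a region of $\Hy^2$ bounded by infinitely many
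walls. Each wall lies in $k$ chambers, one over each $\Sigma_i$, and the
incidence graph of walls and chambers is the Bass--Serre tree $T$ of the
amalgam. Distinct walls stay a definite distance apart, so they share no
endpoint.

The group $G$ is transitive on walls. The stabilizer $G_p$ of a wall is an
infinite cyclic group of translations along $p$, and it preserves every
chamber containing $p$. If the chamber $v$ lies over $\Sigma_i$, then
$G_v\cong\pi_1(\Sigma_i)$. This group acts faithfully on $E_v$, because an
isometry of $\Hy^2$ that fixes three ideal points is trivial. Since
$\Sigma_i$ has one boundary circle,
\begin{equation}\label{eq:trans}
G_v \text{ acts transitively on the walls of } v.
\end{equation}

Let $p$ be a wall of $v$, and view $v$ inside $\Hy^2$. The set $E_v-\p p$
lies on one arc of the circle at infinity running from $p^-$ to $p^+$.
Position along this arc defines a linear order $<$ on $E_v-\p p$.

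The next lemma is a special case of results of Bowditch~\cite{Bowditch}. The
direct proof follows the method of Lafont \cite[Section 3]{Lafont}. We say
that $F\subset\p G$ \emph{separates} two sets if no component of $\p G-F$
meets both.

\begin{lemma}\label{lem:topology}
Let $G,G'\in\cC_k$.
\begin{enumerate}
\item[(a)] Two points of $\p G$ are the endpoints of a wall if and only if
their complement has at least three components.
\item[(b)] Distinct walls $p,q$ lie in no common chamber if and only if
$\p r$ separates $\p p$ from $\p q$ for some third wall $r$.
\item[(c)] Let $p$ be a wall of a chamber $v$. Distinct points
$\xi,\eta\in E_v-\p p$ satisfy $\xi<\eta$ if and only if $\{p^-,\eta\}$
separates $\xi$ from $p^+$.
\end{enumerate}
Consequently, every homeomorphism $\p G\to\p G'$ induces bijections of walls
and of chambers, and it respects incidence and the orders above.
\end{lemma}

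\begin{proof}
Let $\ell$ be a geodesic line contained in a chamber. Since $T$ is a tree,
$\ell$ cuts $\tY$ into closed convex pieces that meet pairwise in $\ell$.
There are $k$ pieces if $\ell$ is a wall, and two otherwise. Their ideal
boundaries are closed sets that cover $\p G$ and meet pairwise in $\p\ell$,
so $\p\ell$ separates any two of them. This proves the three ``only if''
statements: take $\ell$ to be the given wall in (a), a wall between $p$ and
$q$ in $T$ in (b), and the line from $p^-$ to $\eta$ in (c).

For the converses, call a connected union of chambers an \emph{apartment} if
each of its walls lies in exactly two of its chambers. An apartment is a
convex copy of $\Hy^2$, so its ideal boundary is a circle in $\p G$. Since
$T$ is a tree, any geodesic line lies in an apartment, and so do any two
chambers.

In (c), suppose $\eta<\xi$. The circle of an apartment containing $v$ has an
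arc from $\xi$ to $p^+$ that misses $p^-$ and $\eta$. In (b), suppose $p$ and
$q$ lie in a chamber $v$, and let $r$ be a third wall. In an apartment
containing $v$ and $r$, the chamber $v$ lies on one side of $r$. So
$\p p\cup\p q$ lies on an arc that misses $\p r$.

In (a), suppose the line $\ell$ joining the two points is not a wall, and let
$P$ be an apartment containing $\ell$. A ray from $P$ to a point
$\zeta\in\p G-\p P$ leaves $P$ through some wall $r$, and then stays in a
half-apartment $Q$ with $Q\cap P=r$. The ideal boundary of $Q$ is an arc
through $\zeta$ that meets $\p P$ only in its ends $r^\pm$, and at least one
of these is not in $\p\ell$. Thus every component of $\p G-\p\ell$ meets one
of the two arcs of $\p P-\p\ell$, so there are at most two components.

The last assertion follows because chambers correspond to the maximal sets of
walls in which any two lie in a common chamber.
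\end{proof}

\section{Groups with a common model geometry}\label{sec:index}

\begin{notation}
Let $X$ be a common model geometry for $G,G'\in\cC_k$, and put $L=\isom(X)$.
Both groups are torsion-free and act properly, so they embed in $L$. Identify
$\p G=\p X=\p G'$ by (H1). By Lemma~\ref{lem:topology}, this identifies the
walls and chambers of $G$ with those of $G'$, and $L$ permutes them.

Fix a wall $p$ and a point $x\in X$ on a geodesic line from $p^-$ to $p^+$.
Call a subset $B\subset L$ \emph{bounded} if $Bx$ is bounded. Let
\[
A=\{h\in L \mid h \text{ fixes } p^-,\ p^+,
\text{ and each of the } k \text{ chambers containing } p\}.
\]
Then $A$ has finite index in $L_p$, and it contains $G_p$ and $G'_p$. The
setting is symmetric in $G$ and $G'$.
\end{notation}

\begin{lemma}\label{lem:finite}
\leavevmode
\begin{enumerate}
\item[(a)] There is a bounded set $B\subset A$ with $A=G_pB$.
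\item[(b)] If $B\subset L$ is bounded and $\xi$ is an endpoint of a wall,
then $B\xi$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit $G_px$ is a quasi-geodesic with endpoints $p^\pm$. By (H2), there
is $R$ such that every geodesic line from $p^-$ to $p^+$ lies within $R$ of
$G_px$. If $h\in A$, then $hx$ is on such a line, so $d(x,g^{-1}hx)\leq R$
for some $g\in G_p$. This proves (a).

For (b), let $q$ be the wall with endpoint $\xi$, and let $\ell\subset X$ be
a geodesic line with endpoints $q^\pm$. Since $B$ is bounded, there is $C$
such that $d(x,h\ell)\leq C$ for all $h\in B$. Given $h\in B$, write
$hq=\gamma p$ with $\gamma\in G$. Then $h\ell$ lies within $R$ of
$\gamma G_px$, so we may choose $\gamma$ in its coset $\gamma G_p$ to satisfy
$d(x,\gamma x)\leq C+R$. By properness there are finitely many such $\gamma$,
and hence finitely many walls $hq$.
\end{proof}

\begin{lemma}\label{lem:kernel}
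Let $N$ be the set of elliptic elements of $A$. Let $v$ be any chamber
containing $p$, and let $\xi\in E_v-\p p$. Then $N$ is both the stabilizer of
$\xi$ in $A$ and the kernel of the action of $A$ on $E_v$. In particular, $N$
is a normal subgroup of $A$.
\end{lemma}

\begin{proof}
An element of the kernel fixes $\xi$. An element of $A$ that fixes $\xi$
fixes the three points $p^-,p^+,\xi$, so it is elliptic by (H3). Finally, let
$h\in A$ be elliptic and let $\eta\in E_v-\p p$. By Lemma~\ref{lem:topology},
$h$ preserves the linear order on $E_v-\p p$. If $h\eta\neq\eta$, then the
sequence $h^n\eta$ is strictly monotone. This is impossible, because
$\langle h\rangle\eta$ is finite by Lemma~\ref{lem:finite}(b). So $h$ lies in
the kernel.
\end{proof}

\begin{prop}\label{prop:index}
The indices $m=[A:G_pN]$ and $m'=[A:G'_pN]$ are finite, and
\[
\frac{\chi(G_v)}{m}=\frac{\chi(G'_v)}{m'}
\]
for every chamber $v$ containing $p$.
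\end{prop}

\begin{proof}
Fix $v$ and $\xi\in E_v-\p p$. By Lemma~\ref{lem:kernel}, $m$ is the number
of $G_p$-orbits in $A/N\cong A\xi$. By Lemma~\ref{lem:finite},
$A\xi=G_pB\xi$ with $B\xi$ finite. So $m$ is finite, and likewise $m'$.

Let $H$ be the group of permutations of $E_v$ induced by $L_v$. It permutes
the walls of $v$, and it contains $G_v$ and $G'_v$, since these act
faithfully on $E_v$. The image of $A$ in $H$ is $A/N$, by
Lemma~\ref{lem:kernel}. This image has finite index $c$ in $H_p$, because $A$
has finite index in $L_p$. By \eqref{eq:trans} we have $H=H_pG_v$, so
\[
[H:G_v]=[H_p:H_p\cap G_v]=[H_p:G_p]=cm .
\]
In the same way, $[H:G'_v]=cm'$. Hence the intersection $K$ of $G_v$ and
$G_v'$ inside $H$ is a free group of finite index in both, and
\[
\frac{\chi(G_v)}{cm}=\frac{\chi(K)}{[H:K]}=\frac{\chi(G'_v)}{cm'} .
\qedhere
\]
\end{proof}

\section{Commensurable groups}\label{sec:comm}

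Suppose now that a group $K$ embeds in $G,G'\in\cC_k$ with finite indices $D$
and $D'$. By (H1), there are $K$-equivariant identifications
$\p G=\p K=\p G'$. By Lemma~\ref{lem:topology}, the two groups again have the
same walls and chambers, with the same action of $K$. The degree count in the
next proof goes back to \cite{CP,Stark,DST}; we finish it with a sum of
squares.

\begin{prop}\label{prop:comm}
Every chamber $v$ satisfies $D\,\chi(G_v)=D'\chi(G'_v)$.
\end{prop}

\begin{proof}
Let $S$ be a $G$-orbit or a $G'$-orbit of chambers. In either case $S$ is
$K$-invariant, and each wall lies in exactly one member of $S$. Let
$y\in\tY$ be a point on a wall. The free orbit $Gy$ consists of $D$ orbits of
$K$. It is partitioned by the sets $Gy\cap v$ with $v\in S$. Each of these is
a single $G_v$-orbit, and so consists of $[G_v:K_v]$ orbits of $K_v$. Thus
\[
\sum_{v\in K\backslash S}[G_v:K_v]=D,
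\qquad\text{and likewise}\qquad
\sum_{v\in K\backslash S}[G'_v:K_v]=D' .
\]
Put $a_v=D\,\chi(G_v)$ and $a'_v=D'\chi(G'_v)$. It follows that the numbers
\[
\delta_v=\frac{[G_v:K_v]}{D}-\frac{[G'_v:K_v]}{D'}
=\chi(K_v)\Bigl(\frac1{a_v}-\frac1{a'_v}\Bigr)
\]
sum to zero over $K\backslash S$ for each such $S$. Now $a_v$ is constant on
$G$-orbits and $a'_v$ is constant on $G'$-orbits. Summing over the finitely
many $K$-orbits of chambers, we get
\[
0=\sum_v\delta_va'_v-\sum_v\delta_va_v
=\sum_v\chi(K_v)\,\frac{(a'_v-a_v)^2}{a_va'_v}.
\]
Since $\chi(K_v)$, $a_v$ and $a'_v$ are all negative, $a_v=a'_v$ for
every $v$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to construct $\mathfrak G$ from Condition (4). We use the same
group as \cite[Section 5]{SW}. The required surface covers are a special case
of \cite[Lemma 3.2]{Neumann}, and we write them down explicitly.

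\begin{lemma}\label{lem:cover}
Let $Y$ be a simple surface amalgam, and write $\chi(\Sigma_i)=dw_i$, where
$d>0$ is the greatest common divisor of
$\chi(\Sigma_1),\dots,\chi(\Sigma_k)$. Then $Y$ is a $d$-fold cover of the
simple surface amalgam $Y_0$ whose surfaces have Euler characteristics
$w_1,\dots,w_k$.
\end{lemma}

\begin{proof}
A simple surface amalgam is determined up to homeomorphism by its surfaces,
since every homeomorphism of the boundary circle of such a surface extends
over the surface.

Each $\chi(\Sigma_i)$ is odd, so $d$ and $w_i$ are odd. Hence there is an
orientable surface $S_i$ with one boundary circle and $\chi(S_i)=w_i$. Its
genus $g$ is positive, and $\pi_1(S_i)$ is free on generators
$\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$, with boundary word
$\prod_j[\alpha_j,\beta_j]$. Let this group act on $\Z/d\Z$ by
$\alpha_1(t)=t+1$ and $\beta_1(t)=-t$, with the other generators acting
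trivially. The boundary word acts as $t\mapsto t+2$, which is a $d$-cycle
because $d$ is odd. So the associated $d$-fold cover of $S_i$ is connected
and has one boundary circle. It is orientable with Euler characteristic
$dw_i$, and is therefore $\Sigma_i$. These $k$ covers all restrict to the
connected $d$-fold cover of the gluing circle, so they glue to a cover
$Y\to Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1) or (2), and fix a wall $p$. As $v$ runs over the $k$ chambers
containing $p$, the numbers $\chi(G_v)$ run over the $\chi(\Sigma_i)$, and
the numbers $\chi(G'_v)$ run over the $\chi(\Sigma'_i)$, each in some order.
The ratio $\chi(G_v)/\chi(G'_v)$ is independent of $v$, by
Proposition~\ref{prop:index} or Proposition~\ref{prop:comm} respectively. So
each of (1) and (2) implies (4).

If (4) holds, then Lemma~\ref{lem:cover} gives the same space $Y_0$ for $Y$
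and for $Y'$, and (3) holds with $\mathfrak G=\pi_1(Y_0)$.

If (3) holds, then $\mathfrak G$ is finitely generated, and its Cayley graph
for a finite generating set is a common model geometry for $G$ and $G'$.
Also, $G\cap G'$ has finite index in both groups. So (3) implies (1) and (2).
\end{proof}

\begin{remark}\label{rem:nonor}
The theorem remains true if some of the surfaces are non-orientable. Only the
implication from (4) to (3) needs a change, for which we use reflection
orbifolds as in \cite{DST}. Define $d$ and $w_i$ as in Lemma~\ref{lem:cover}.
Let $O_i$ be a right-angled hyperbolic polygon with one boundary side and
$n=3-w_i\geq4$ mirror sides, whose reflections are $s_1,\dots,s_n$ in order.
Then $\chi(O_i)=w_i/4$. Glue the $O_i$ along their boundary sides, and let
$\mathfrak G$ be the orbifold fundamental group of the result. The boundary
side has a unique cover of degree $4d$ by a circle, so it suffices to find a
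cover $\Sigma_i\to O_i$ of degree $4d$ for each $i$.

A homomorphism from $\pi_1(O_i)$ to a finite group defines a cover by a
surface with one boundary circle, provided that consecutive $s_j$ map to
distinct involutions and the images of $s_1,s_n$ generate. This surface is
orientable exactly when the kernel contains no word of odd length.

If $\Sigma_i$ is orientable, then $d$ is odd and $n$ is even. Sending the
$s_j$ alternately to the two standard generators of $(\Z/2\Z)^2$ gives a
$4$-fold cover $S_i\to O_i$, which we compose with the cover
$\Sigma_i\to S_i$ above. If $\Sigma_i$ is non-orientable, let $r,t$ be
reflections generating the dihedral group of order $4d$, and let $z$ be the
central involution $(rt)^d$. Send $s_1\mapsto r$, $s_2\mapsto z$, and
$s_j\mapsto tz^{n-j}$ for $j\geq3$. The kernel contains $s_2(s_1s_n)^d$, so
the cover is non-orientable. It has Euler characteristic $dw_i$, and is
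therefore $\Sigma_i$.
\end{remark}

\end{document}
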